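# THE ISOMORPHIC CLASSIFICATION OF THE NEST ALGEBRAS IN $c_1$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify, up to Banach space isomorphism, the trace class parts of all nest algebras on a separable Hilbert space. Apart from three exceptional spaces, two of them are isomorphic exactly when each nest embeds, as an ordered set, in a finite lexicographic power of the other nest followed by its reverse. There are exactly $\aleph_1$ isomorphism types. Those that come from ordinals $\alpha\ge\omega^2$ obey the rule of Bessaga and Pełczyński, and some countable nests give types that come from no ordinal. This answers the three questions posed by Arias.

## 1. INTRODUCTION.

For a nest $\mathcal N$ on a separable Hilbert space, let $T^1(\mathcal N)$ be the space of trace class operators that leave every member of $\mathcal N$ invariant. This paper determines when two such spaces are isomorphic.

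The problem was raised by Arias [A]. He proved that all uncountable nests give the same space. For the spaces $T^1(\alpha)$ associated with countable ordinals, he found three different types, and showed that $T^1(\alpha)\approx T^1(\beta)$ when $\omega^2\le\alpha\le\beta<\alpha^\omega$. He asked whether every countable nest gives some $T^1(\alpha)$, whether uncountably many of the $T^1(\alpha)$ are non-isomorphic, and whether $T^1(\omega^2)\approx T^1(\omega^\omega)$. Later work includes that of Power [P2] on triangular subalgebras of AF algebras, and that of Huang, Sukochev and Yu [HSY] on operators on $c_1$ and on its triangular part. To our knowledge the three questions have remained open.

We give a complete classification. If the nest has only finitely many members up to finite-dimensional differences, the space is $c_1$, its upper triangular part $T^1$, or $T^1\oplus c_1$. For all other nests, $T^1(\mathcal N)$ is isomorphic to a complemented subspace of $T^1(\mathcal M)$ if and only if the ordered set $\mathcal N$ embeds in a finite lexicographic power of $\mathcal M+\mathcal M^*$, where $\mathcal M^*$ is the reverse of $\mathcal M$. The spaces are isomorphic if and only if this holds in both directions. The answers to the three questions are no, yes and no.

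The main new ingredient is a lower estimate for factorizations through $T^1(\mathcal M)$. Its proof starts with a gliding hump argument of the kind used in [KP], [Ar] and [A], carried out here along a tree. It ends with the Hilbert matrix proof that triangular truncation is unbounded [KP]. Laver's theorem on countable linear orders turns the estimate into an order embedding.

Section 2 fixes notation and lists the results we quote. The estimate is proved in Section 3, and the facts about linear orders in Section 4. Section 5 contains the classification (Theorems 8 and 9), and Section 6 its consequences.

## 2. PRELIMINARIES.

Nests are complete, are ordered by inclusion, and act on separable infinite-dimensional complex Hilbert spaces. We write $uw^*$ for the operator $h\mapsto(h,w)u$, and $e_{ij}$ for matrix units. A *coordinate projection* is the orthogonal projection onto the closed span of part of a given orthonormal basis. It is *finite* if its rank is finite. If $(P_k)$ are mutually orthogonal projections, then
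$$\Big\|\sum_k P_kxP_k\Big\|_1=\sum_k\|P_kxP_k\|_1\le\|x\|_1 .$$
The letters $r_a,r'_b$ denote independent random signs, and $\mathbb E$ is the average over them.

If $\mathcal N$ is countable, the Hilbert space is the sum of the atoms $N_+\ominus N$, where $N_+$ is the immediate successor of $N$. Fix an orthonormal basis $(f_p)_{p\in\mathbb N}$ made of bases of the atoms, and put $\nu(p)=N$ when $f_p\in N_+\ominus N$. Then
$$T^1(\mathcal N)=\{x\in c_1:\ x_{pq}=0\text{ unless }\nu(p)\le\nu(q)\}.$$
This space is stable under multiplication by coordinate projections on either side. For $t\in\mathcal N$, let $H_{\le t}$ and $H_{\ge t}$ be the closed spans of the $f_p$ with $\nu(p)\le t$ and with $\nu(p)\ge t$, respectively. If $u\in H_{\le t}$ and $w\in H_{\ge t}$, then $uw^*\in T^1(\mathcal N)$.

For a countable ordinal $\alpha$, $T^1(\alpha)$ is the space of upper triangular trace class matrices indexed by $\{\beta:\beta\le\alpha\}$. The space $T^1$ consists of the upper triangular trace class matrices indexed by $\mathbb N$.

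We write $X\stackrel{c}{\hookrightarrow}Y$ if $X$ is isomorphic to a complemented subspace of $Y$. Pełczyński's method [Pe] gives two facts. First, $\ell_1(X)\stackrel{c}{\hookrightarrow}X$ implies $X\approx\ell_1(X)$. Second, if $X\approx\ell_1(X)$ and $X\stackrel{c}{\hookrightarrow}Y\stackrel{c}{\hookrightarrow}X$, then $X\approx Y$. Splitting $\mathbb N$ into infinitely many infinite sets and taking block diagonals shows that $c_1\approx\ell_1(c_1)$ and $T^1\approx\ell_1(T^1)$.

All orders are linear, and $K\hookrightarrow L$ means that there is a strictly increasing map from $K$ to $L$. We write $L^*$ for the reverse of $L$, $K+L$ for $K$ followed by $L$, and $\sum_{a\in A}L_a$ for an ordered sum. The product $K\times L$ and the power $L^n$ are lexicographic, with the first coordinate decisive. Thus $k\times L$ consists of $k$ consecutive copies of $L$. The set of all initial segments of $L$, ordered by inclusion, is $\widehat L$; note that $L\hookrightarrow\widehat L$. Define
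$$K\preceq L\quad\Longleftrightarrow\quad K\hookrightarrow(L+L^*)^n\ \text{ for some }n .$$
This relation is transitive, because $L+L^*$ is isomorphic to its reverse. If $L$ is infinite, then $\mathbb Z\hookrightarrow(L+L^*)^2$.

An order is *scattered* if $\mathbb Q$ does not embed in it. In a scattered order, every interval with more than one point contains two adjacent points. A countable nest is scattered, since it is complete.

We use the following published results.

**(A)** (Arias [A, Theorem 5].) All the spaces $T^1(\mathcal N)$ with $\mathcal N$ uncountable are isomorphic.

**(B)** The space $c_1$ does not embed in $T^1$ (Kwapień and Pełczyński [KP]). The space $T^1$ does not embed complementably in $c_1$ (Arazy [Ar]). The space $T^1(\omega^2)$ does not embed complementably in $T^1\oplus c_1$ (Arias [A, Proposition 11]).

**(C)** (Hausdorff; see [R].) The countable scattered orders are generated from the finite orders by sums indexed by finite orders, by $\omega$ and by $\omega^*$.

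**(D)** (Laver [L1].) The countable orders are well-quasi-ordered: in any sequence $L_1,L_2,\dots$ of countable orders there are $i<j$ with $L_i\hookrightarrow L_j$.

## 3. A LOWER ESTIMATE FOR FACTORIZATIONS.

Fix a nonempty countable order $M$. Call an order *small* if it is a finite union of subsets, each of which embeds in $M+M^*$. Finite orders are small. An order that is not small has no strictly monotone map into $M$.

Call an order *$0$-large* if it is nonempty. Call it *$(n+1)$-large* if it contains a sum $\sum_{a\in A}L_a$ in which $A$ is not small and every $L_a$ is $n$-large.

For a countable order $L$, put
$$U(L)=\{x\in c_1(\ell_2(L)):\ x_{ij}=0\text{ unless }i<j\}.$$

**THEOREM 1.** *Let $\mathcal M$ be a countable nest, and let $L$ be a countable order that is $2n$-large with respect to $M=\mathcal M$, where $n\ge1$. If $\Phi:U(L)\to T^1(\mathcal M)$ and $\Psi:T^1(\mathcal M)\to U(L)$ are bounded and $\Psi\Phi=I$, then*
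$$\|\Phi\|\,\|\Psi\|\ge\frac{\log n}{70}.$$

The proof takes five steps and uses three elementary lemmas. A *tree of height $n$* will mean a rooted tree whose leaves all have depth $n$, in which the children of each non-leaf node form an order that is not small. A *subtree* has the same root, is closed under taking parents, and is again a tree of height $n$.

**LEMMA 2.** *If an $n$-large order is covered by finitely many sets, then one of them is $n$-large. If the leaves of a tree are coloured with finitely many colours, then the leaves of some subtree all have the same colour.*

PROOF. Use induction on $n$, the case $n=0$ being trivial. Apply the inductive hypothesis to each summand $L_a$, or below each child of the root, and sort the summands or children by the outcome. One of the finitely many resulting classes is not small. ∎

In particular, for $n\ge1$, an $n$-large order stays $n$-large when finitely many points are removed.

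**LEMMA 3.** *Let $E$ be isomorphic to a Hilbert space, let $T:E\to c_1$ be bounded, and let $\varepsilon>0$. There is a finite coordinate projection $P$ such that $\|P^\perp(Tx)P^\perp\|_1\le\varepsilon\|x\|$ for all $x\in E$.*

PROOF. We may assume that $E$ is a Hilbert space. If there is no such $P$, we can choose inductively unit vectors $x_k$ and mutually orthogonal finite coordinate projections $P_k$ with $\|P_k(Tx_k)P_k\|_1>\varepsilon$. In the identity
$$\sum_{k\le m}P_k(Tx_k)P_k=\mathbb E\sum_{k\le m}r_kP_k\,T\Big(\sum_{l\le m}r_lx_l\Big)P_k,$$
the left side has norm greater than $m\varepsilon$ and the right side has norm at most $\|T\|\sqrt m$. This is impossible for large $m$. ∎

The next lemma is known (see [P1]). We include its short proof.

**LEMMA 4.** *If $\mathcal M$ is countable, the unit ball of $T^1(\mathcal M)$ is the closed convex hull of the operators $uw^*$, where $u\in H_{\le t}$ and $w\in H_{\ge t}$ are unit vectors and $t\in\mathcal M$.*

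PROOF. By approximation it suffices to consider a finite invertible block upper triangular matrix $x$, with the indices arranged so that $\nu$ is nondecreasing. Write $|x|=h^*h$ with $h$ upper triangular, and put $g=xh^{-1}$. Then $g$ is block upper triangular and $\|g\|_2=\|h\|_2=\|x\|_1^{1/2}$. We have
$$x=\sum_p(gf_p)(h^*f_p)^*,\qquad gf_p\in H_{\le\nu(p)},\quad h^*f_p\in H_{\ge\nu(p)},$$
and $\sum_p\|gf_p\|\,\|h^*f_p\|\le\|x\|_1$. ∎

PROOF OF THEOREM 1. Put $X=T^1(\mathcal M)$. Normalize so that $\|\Phi\|=1$, and let $K=\|\Psi\|\ge1$. Suppose, for a contradiction, that $n>e^{70K}$. Then
$$n\ge16K^2\qquad\text{and}\qquad m:=\Big\lceil\frac{3n}{100K^2}\Big\rceil>e^{64K}.$$
Let $\varepsilon=1/(4(K+5))$. For $i,j\in L$ and $y\in X$, put $\psi_{ij}(y)=(\Psi y)_{ij}$. These functionals have norm at most $K$. They vanish when $i\ge j$, and $\psi_{ij}(\Phi e_{ij})=1$ when $i<j$.

**STEP 1.** *There is a tree of height $n$, with a label in $L$ at each node and a finite coordinate projection at each non-leaf node, with the following properties.*

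*The label of a node is smaller than the labels of its descendants. If $\sigma<\sigma'$ are siblings, all labels at or below $\sigma$ are smaller than all labels at or below $\sigma'$.*

*Suppose a leaf has label $j$, and its ancestors, starting from the root, have labels $i_1,\dots,i_n$ and projections $P_1,\dots,P_n$. Put $P_0=0$. Then $P_0\le P_1\le\dots\le P_n$, and for $1\le a\le n$,*
$$\|P_a^\perp\Phi(e_{i_aj})P_a^\perp\|_1\le\varepsilon,\tag{1}$$
$$|\psi_{i_aj}(y)|\le\varepsilon\|y\|_1\quad\text{if }y\in X\text{ and }P_{a-1}^\perp yP_{a-1}^\perp=0.\tag{2}$$

We build the tree from the root down. A node of depth $n-k$ receives a $2k$-large set $J\subset L$ and a finite coordinate projection $P$. The root receives $L$ and $0$. If $k=0$, label the node with any point of $J$.

Let $k\ge1$. The space $\{y\in X:P^\perp yP^\perp=0\}$ consists of operators of rank at most $2\operatorname{rank}P$, so it is isomorphic to a Hilbert space. By Lemma 3 there is a finite set $G\subset L$ such that $|\psi_{ij}(y)|\le\varepsilon\|y\|_1$ on this space whenever $i,j\notin G$.

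The set $J\setminus G$ is $2k$-large. It therefore contains a point $i$ and a $(2k-1)$-large set $J'$ lying to the right of $i$. Label the node with $i$. The closed span of $\{e_{ij}:j>i\}$ is a Hilbert space, so Lemma 3 gives a finite coordinate projection $P'\ge P$ with $\|P'^\perp\Phi(e_{ij})P'^\perp\|_1\le\varepsilon$ for all $j>i$. Attach $P'$ to the node.

Finally, $J'$ contains a sum $\sum_{\sigma\in A}J_\sigma$ of $(2k-2)$-large sets, where $A$ is not small. Take $A$ as the set of children, and give $J_\sigma$ and $P'$ to the child $\sigma$. The stated properties follow.

**STEP 2.** *Fix a leaf, use the notation of Step 1, and put $\Delta_a=P_a-P_{a-1}$. There are $t\in\mathcal M$, a set $S\subset\{1,\dots,n\}$ with $m$ elements, a unit vector $w$, and unit vectors $u_a$ in the range of $\Delta_a$ for $a\in S$, such that one of the following holds for all $a\in S$:*
$$u_a\in H_{\le t},\quad w\in H_{\ge t},\quad \psi_{i_aj}(u_aw^*)\ge\tfrac1{10};\tag{$+$}$$
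$$w\in H_{\le t},\quad u_a\in H_{\ge t},\quad \psi_{i_aj}(wu_a^*)\ge\tfrac1{10}.\tag{$-$}$$

Write $y_a=\Phi(e_{i_aj})$ and $\psi_a=\psi_{i_aj}$. The operator $R=\sum_ar_a\Delta_a$ is a contraction, and $Y=\Phi(\sum_ar_ae_{i_aj})$ satisfies $\|Y\|_1\le\sqrt n$. Hence the two elements
$$V=\sum_a\Delta_ay_a=\mathbb E(RY),\qquad V'=\sum_ay_a\Delta_a=\mathbb E(YR)$$
of $X$ have norm at most $\sqrt n$. It follows that
$$\sum_a\|\Delta_ay_a\Delta_a\|_1=\sum_a\|\Delta_aV\Delta_a\|_1\le\sqrt n .$$

Put
$$z_a=y_a-P_a^\perp y_aP_a^\perp-\Delta_ay_a-y_a\Delta_a+\Delta_ay_a\Delta_a .$$
Then $\|z_a\|_1\le5$. Since $P_{a-1}^\perp=\Delta_a+P_a^\perp$, we also have $P_{a-1}^\perp z_aP_{a-1}^\perp=0$. Using $\psi_a(y_a)=1$, (1) and (2), we obtain
$$\sum_a\big(|\psi_a(\Delta_ay_a)|+|\psi_a(y_a\Delta_a)|\big)\ge n-(K+5)\varepsilon n-K\sqrt n\ge\frac n2 .$$

Suppose first that $\sum_a|\psi_a(\Delta_ay_a)|\ge n/4$. The seminorm $p(y)=\sum_a|\psi_a(\Delta_ay)|$ on $X$ then satisfies $p(V)\ge n/4$. By Lemma 4 there are $t\in\mathcal M$ and unit vectors $u\in H_{\le t}$, $w\in H_{\ge t}$ with $p(uw^*)\ge\sqrt n/5$.

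If $\Delta_au\ne0$, let $u_a$ be a unit multiple of $\Delta_au$ for which $\gamma_a=\psi_a(u_aw^*)\ge0$. Otherwise put $\gamma_a=0$. Then $\sum_a\|\Delta_au\|\gamma_a\ge\sqrt n/5$, so the Cauchy–Schwarz inequality gives $\sum_a\gamma_a^2\ge n/25$. Since $\gamma_a\le K$, at least $3n/(100K^2)$ of the $\gamma_a$ are at least $1/10$. This gives $(+)$.

In the remaining case, $\sum_a|\psi_a(y_a\Delta_a)|\ge n/4$. The same argument, with $V'$ and the seminorm $\sum_a|\psi_a(y\Delta_a)|$, gives $(-)$.

For a leaf $\lambda$, denote the objects just chosen by $t(\lambda)$, $S(\lambda)$, $w(\lambda)$ and $u_a(\lambda)$.

**STEP 3.** *After passing to a subtree, all leaves satisfy the same alternative and have the same set $S$. Moreover, if $a\in S$ and the leaves $\lambda,\lambda'$ have the same ancestor at depth $a-1$, then*
$$\|u_a(\lambda)-u_a(\lambda')\|\le\frac1{20K}.\tag{3}$$

The first assertion follows from Lemma 2. Let $\tau$ be a node of depth $a-1$, with $a\in S$. All leaves below $\tau$ have the same projection $\Delta_a$, and its rank is finite. Partition the unit sphere of its range into finitely many sets of diameter at most $1/(20K)$. Colour each leaf $\lambda$ below $\tau$ by the set containing $u_a(\lambda)$, and apply Lemma 2 to the tree below $\tau$. Doing this one depth at a time, starting from the root, gives (3).

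We now assume that $(+)$ holds. The changes needed for $(-)$ are given at the end.

**STEP 4.** *There are leaves $\lambda_1,\dots,\lambda_n$ with*
$$t(\lambda_1)\ge t(\lambda_2)\ge\dots\ge t(\lambda_n),\tag{4}$$
*such that, for $b<n$, the branches of $\lambda_b$ and $\lambda_n$ agree through depth $b-1$, and at depth $b$ the branch of $\lambda_b$ passes through an earlier sibling.*

By downward induction on $a$, we find such a sequence $\lambda_a,\dots,\lambda_n$ below every node $\tau$ of depth $a-1$. For $a=n$, take any child of $\tau$.

For $a<n$, each child $\sigma$ of $\tau$ has a sequence $\lambda^\sigma_{a+1},\dots,\lambda^\sigma_n$. The children form an order that is not small, so the map $\sigma\mapsto t(\lambda^\sigma_{a+1})$ is not strictly increasing. Choose $\sigma<\sigma'$ with $t(\lambda^\sigma_{a+1})\ge t(\lambda^{\sigma'}_{a+1})$. The sequence
$$\lambda^\sigma_{a+1},\ \lambda^{\sigma'}_{a+1},\ \dots,\ \lambda^{\sigma'}_n$$
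has the required properties.

**STEP 5.** *These leaves produce a triangular matrix whose trace norm is too small.*

Let $i_1,\dots,i_n$ be the labels of the ancestors of $\lambda_n$, and let $j_b$ be the label of $\lambda_b$. By Steps 1 and 4,
$$i_1<j_1<i_2<j_2<\dots<i_n<j_n .$$
For $a,b\in S$, put $u_a=u_a(\lambda_n)$ and $w_b=w(\lambda_b)$. With $t=t(\lambda_n)$, (4) gives $u_a\in H_{\le t}$ and $w_b\in H_{\ge t}$. Thus $u_aw_b^*\in X$ for *all* $a,b\in S$, and we may define
$$k_{ab}=\psi_{i_aj_b}(u_aw_b^*).$$

If $a>b$, then $i_a>j_b$ and $k_{ab}=0$. If $a\le b$, the leaves $\lambda_b$ and $\lambda_n$ have the same ancestor at depth $a-1$, and its label is $i_a$. So $(+)$ for $\lambda_b$, together with (3), gives $\operatorname{Re}k_{ab}\ge1/20$.

Let $y=(\sum_{a\in S}r_au_a)(\sum_{b\in S}r'_bw_b)^*\in X$. Then $\mathbb E\|y\|_1\le m$, and
$$k_{ab}=\mathbb E\big[r_ar'_b(\Psi y)_{i_aj_b}\big].$$
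The matrix inside the expectation is obtained from a submatrix of $\Psi y$ by changing the signs of rows and columns. Therefore $\|(k_{ab})\|_1\le Km$.

Renumber $S$ increasingly as $1,\dots,m$. By Hilbert's inequality, the matrix with entries $1/(b-a)$ off the diagonal and $0$ on it has operator norm at most $\pi$. Pairing it with $(k_{ab})$ gives
$$\frac{m(\log m-1)}{20}\le\frac1{20}\sum_{a<b}\frac1{b-a}\le\operatorname{Re}\sum_{a\ne b}\frac{k_{ab}}{b-a}\le\pi Km .$$
Hence $\log m\le1+20\pi K<64K$, a contradiction.

If $(-)$ holds, use in Step 4 that the map is not strictly decreasing. This reverses (4). Then $w_b\in H_{\le t}$ and $u_a\in H_{\ge t}$, and Step 5 applies with $w_bu_a^*$ in place of $u_aw_b^*$. ∎

## 4. SCATTERED ORDERS.

To use Theorem 1 we need to know which orders fail to be large.

**PROPOSITION 5.** *Let $M$ be an infinite countable scattered order, and let $W=M+M^*$.*

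*(a) There is $r$ such that $\widehat L\hookrightarrow W^r$ for every small $L$. In particular, $\widehat M\preceq M$.*

*(b) For each $n$ there is $k$ such that every countable order that is not $n$-large embeds in $W^k$.*

The proof uses a decomposition of the kind introduced by Laver [L2]. We derive the form we need from (C) and (D).

The *regular* orders form the smallest class that contains the one-point order and has the following property. If $P_0\hookrightarrow P_1\hookrightarrow\cdots$ are regular, then so are $P_0+P_1+\cdots$ and $\cdots+P_1+P_0$. Induction on the first factor shows that a product of two regular orders is regular.

**LEMMA 6.** *If $P$ is regular and $L$ is a finite union of subsets that embed in $P$, then $\widehat L\hookrightarrow k\times P$ for some finite $k$.*

PROOF. Use induction on the construction of $P$. If $P$ is a point, then $L$ is finite. By symmetry, it remains to treat $P=P_0+P_1+\cdots$.

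Write $L=L_1\cup\dots\cup L_d$ with $L_s\hookrightarrow P$. The initial segments generated by the sets $L_s$ cut $L$ into finitely many intervals. Since $\widehat{J+J'}\hookrightarrow\widehat J+\widehat{J'}$, it suffices to consider one such interval $J$.

Let $x\in J$. If $L_s$ meets $J$, then $L_s$ has an element at least $x$. So $\{z\in L_s:z\le x\}$ embeds in $P_0+\dots+P_b$ for some $b$. It follows that $\{z\in J:z\le x\}$ is a finite union of sets that embed in a single $P_b$.

Choose a cofinal sequence in $J$. The inductive hypothesis then gives $J=J_0+J_1+\cdots$, with $\widehat{J_m}\hookrightarrow k_m\times P_{b_m}$ for suitable $k_m$ and $b_m$. Since the $P_b$ increase,
$$\widehat J\hookrightarrow\Big(\sum_m\widehat{J_m}\Big)+1\hookrightarrow P+1\hookrightarrow2\times P.\qquad∎$$

**LEMMA 7.** *For every countable scattered order $W$ there is a finite family $\mathcal R$ of regular orders, each embedding in $W$, such that $W$ is a finite union of sets that embed in members of $\mathcal R$.*

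PROOF. We use (C). Finite orders and finite sums are immediate. By symmetry, let $W=W_0+W_1+\cdots$, where $W_m$ has such a family $\mathcal R_m$.

For all sufficiently large $m$, every member of $\mathcal R_m$ embeds in infinitely many of the summands. Indeed, otherwise we could select $m_1<m_2<\cdots$ and $R_i\in\mathcal R_{m_i}$ such that $R_i$ embeds in no $W_m$ with $m\ge m_{i+1}$. This would contradict (D). Treating finitely many summands separately, we may assume the property for all $m$.

The well-quasi-ordered set $\bigcup_m\mathcal R_m$ is a finite union of nonempty directed sets $\mathcal D_1,\dots,\mathcal D_d$. To recall this standard fact, suppose it fails. By (D) there is a minimal downward closed subset for which it fails. That subset is not directed, so it contains $R$ and $R'$ with no common upper bound in it. It is then the union of two smaller downward closed sets, namely its elements not above $R$ and its elements not above $R'$. This contradicts minimality.

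Choose an increasing cofinal sequence $(P_{s,b})_b$ in the countable set $\mathcal D_s$, and put $P_s=\sum_bP_{s,b}$. This order is regular. It embeds in $W$, because each $P_{s,b}$ embeds in infinitely many $W_m$.

Group the pieces of $W_m$ according to the sets $\mathcal D_s$. This gives $W_m=\bigcup_sW_{m,s}$, where $W_{m,s}$ is a finite union of sets that embed in a single $P_{s,b}$. By Lemma 6, $W_{m,s}$ embeds in finitely many consecutive copies of that $P_{s,b}$. Hence $\bigcup_mW_{m,s}\hookrightarrow P_s$, and we may take $\mathcal R=\{P_1,\dots,P_d\}$. ∎

PROOF OF PROPOSITION 5. (a) Let $P$ be the product of the $d$ regular orders that Lemma 7 provides for $W$. Then $P$ is regular, $P\hookrightarrow W^d$, and every small $L$ is a finite union of sets that embed in $P$. By Lemma 6, and since $W$ is infinite,
$$\widehat L\hookrightarrow k\times P\hookrightarrow W^{d+1}.$$

(b) By (a), small orders are scattered. Since $\mathbb Q\times\mathbb Q$ is isomorphic to $\mathbb Q$, it follows that
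$$\mathbb Q\text{ is }n\text{-large for every }n.\tag{5}$$

The case $n=0$ is trivial. An order that is not $1$-large is small, so the case $n=1$ follows from (a). Suppose that $k$ works for some $n\ge1$, and let $L$ be a countable order that is not $(n+1)$-large. By (5), $L$ is scattered.

Write $x\sim y$ if the closed interval between $x$ and $y$ is not $n$-large. By Lemma 2 this is an equivalence relation, and its classes are intervals. Each class is a sum, indexed by a subset of $\mathbb Z$, of sets that are not $n$-large. Thus each class embeds in $\mathbb Z\times W^k\hookrightarrow W^{k+2}$.

Let $Q$ be the ordered set of classes, and let $F$ be the set of those that are $n$-large. Then $Q$ is scattered, and $F$ is small because $L$ is not $(n+1)$-large. The union of two adjacent classes is $n$-large, so one of the two belongs to $F$. Consequently, between any two classes outside $F$ there is a member of $F$. The map
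$$q\longmapsto\big(\{f\in F:f<q\},\ \mathbf 1_F(q)\big)$$
therefore embeds $Q$ in $\widehat F\times2$. By (a), $Q\hookrightarrow W^{r+1}$, and so $L\hookrightarrow W^{r+k+3}$. ∎

## 5. THE CLASSIFICATION.

Call two members $N\subset N'$ of a nest *equivalent* if $\dim(N'\ominus N)<\infty$. Let $\kappa(\mathcal N)\in\{2,3,\dots,\infty\}$ be the number of equivalence classes. Each class is an interval of $\mathcal N$ and embeds in $\mathbb Z$ by relative dimension. In particular, $\kappa(\mathcal N)=\infty$ when $\mathcal N$ is uncountable.

The following two theorems cover all nests.

**THEOREM 8.** *Suppose that $\kappa(\mathcal N)=\kappa(\mathcal M)=\infty$. Then*
$$T^1(\mathcal N)\stackrel{c}{\hookrightarrow}T^1(\mathcal M)\iff\mathcal N\preceq\mathcal M,$$
$$T^1(\mathcal N)\approx T^1(\mathcal M)\iff\mathcal N\preceq\mathcal M\ \text{ and }\ \mathcal M\preceq\mathcal N .$$

**THEOREM 9.** *Suppose that $\kappa(\mathcal N)<\infty$. Then*
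$$T^1(\mathcal N)\approx\begin{cases}c_1&\text{if $\mathcal N$ is finite,}\\ T^1&\text{if $\mathcal N$ is infinite and }\kappa(\mathcal N)=2,\\ T^1\oplus c_1&\text{if $\mathcal N$ is infinite and }\kappa(\mathcal N)>2.\end{cases}$$
*These three spaces are mutually non-isomorphic. None of them contains a complemented copy of $T^1(\mathcal M)$ with $\kappa(\mathcal M)=\infty$.*

We first reduce to nests with infinite-dimensional atoms. For a countable order $L$, let $S(L)$ be the space of trace class matrices indexed by $L\times\mathbb N$ whose $((i,k),(j,l))$ entry vanishes unless $i<j$. Compression shows that $U(L)\stackrel{c}{\hookrightarrow}S(L)$. The product decomposition in the next proof is the one used for ordinals in [A, Lemmas 14 and 15].

**LEMMA 10.** *Let $L$ and $M$ be infinite countable orders. Then $S(M)\approx\ell_1(S(M))$, and $L\preceq M$ implies $S(L)\stackrel{c}{\hookrightarrow}S(M)$.*

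PROOF. Split $\mathbb N$ into infinitely many infinite sets and take the corresponding block diagonal. This gives $\ell_1(S(M))\stackrel{c}{\hookrightarrow}S(M)$, and hence the first assertion.

Compression gives $c_1\stackrel{c}{\hookrightarrow}S(M)$. It also gives $S(L)\stackrel{c}{\hookrightarrow}S(M)$ when $L\hookrightarrow M$. Transposition is an isometry of $S(M^*)$ onto $S(M)$, so
$$S(M+M^*)\approx S(M)\oplus S(M^*)\oplus c_1\stackrel{c}{\hookrightarrow}S(M).$$
Finally, separating the block diagonal with respect to the first coordinate gives
$$S(L\times L')\approx S(L)\oplus\ell_1(S(L'))$$
for infinite countable $L$ and $L'$. By induction, $S((M+M^*)^n)\stackrel{c}{\hookrightarrow}S(M)$ for every $n$. ∎

**LEMMA 11.** *If $\mathcal N$ is countable and $\kappa(\mathcal N)=\infty$, then $T^1(\mathcal N)\approx S(\mathcal N)$.*

PROOF. We have $\nu(p)\le\nu(q)$ if and only if $\nu(p)<\nu(q)_+$. So $T^1(\mathcal N)$ is isometric to the compression of $S(\mathcal N)$ to the rows $(\nu(p),p)$ and the columns $(\nu(q)_+,q)$. Thus $T^1(\mathcal N)\stackrel{c}{\hookrightarrow}S(\mathcal N)$.

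Let $Q_0$ be the ordered set of equivalence classes of $\mathcal N$. It is infinite and scattered. Let $Q$ consist of the classes $q$ that have an immediate successor $q^+$. The map $q\mapsto\{q'\in Q:q'<q\}$ embeds $Q_0$ in $\widehat Q$. Hence $Q$ is infinite and $\mathcal N\hookrightarrow\widehat Q\times\mathbb Z$. Proposition 5(a), applied to $Q$, gives $\mathcal N\preceq Q$.

Choose a member $N_q$ of each class. For $q\in Q$, let $E_q$ be the projection onto the infinite-dimensional space $N_{q^+}\ominus N_q$. These projections are mutually orthogonal and occur in the order of $Q$. With $E=\sum_qE_q$, the map
$$x\longmapsto ExE-\sum_qE_qxE_q$$
is a bounded projection of $T^1(\mathcal N)$ onto a copy of $S(Q)$. By Lemma 10,
$$S(\mathcal N)\stackrel{c}{\hookrightarrow}S(Q)\stackrel{c}{\hookrightarrow}T^1(\mathcal N).$$
Pełczyński's method completes the proof. ∎

PROOF OF THEOREM 8. Suppose first that both nests are countable. If $\mathcal N\preceq\mathcal M$, Lemmas 10 and 11 give $T^1(\mathcal N)\stackrel{c}{\hookrightarrow}T^1(\mathcal M)$.

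Conversely, such a complemented embedding gives $U(\mathcal N)\stackrel{c}{\hookrightarrow}T^1(\mathcal M)$, by Lemma 11. By Theorem 1 there is an $n$ for which $\mathcal N$ is not $2n$-large with respect to $\mathcal M$. Proposition 5(b) gives $\mathcal N\preceq\mathcal M$. The statement about isomorphism follows by Pełczyński's method.

For the remaining cases, realize $\widehat{\mathbb Q}$ as an uncountable nest on $\ell_2(\mathbb Q)$. If $L$ is countable, then $L\times\mathbb N\hookrightarrow\mathbb Q$. The projection used in Lemma 11 then shows that $S(L)\stackrel{c}{\hookrightarrow}T^1(\widehat{\mathbb Q})$. By (A), the same is true for every uncountable nest in place of $\widehat{\mathbb Q}$.

Suppose $\mathcal N$ is uncountable and $\mathcal M$ is countable. Then $\mathcal N\preceq\mathcal M$ fails by cardinality. The complemented embedding also fails, since it would give $U(\mathbb Q)\stackrel{c}{\hookrightarrow}T^1(\mathcal M)$, contrary to (5) and Theorem 1.

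Suppose $\mathcal M$ is uncountable. The complemented embedding holds by (A), or by Lemma 11 and the observation above. Every nest is order isomorphic to a closed subset of $[0,1]$, through $N\mapsto\operatorname{tr}(\rho P_N)$, where $\rho$ is an injective positive operator of trace one and $P_N$ is the projection onto $N$. An uncountable closed set contains a perfect set, and hence an order copy of $[0,1]$. Thus $\mathcal N\hookrightarrow\mathcal M$. If both nests are uncountable, the spaces are isomorphic by (A). ∎

PROOF OF THEOREM 9. The nest is countable. If it is finite, $T^1(\mathcal N)$ is a finite sum of rectangular blocks. Each block is complemented in $c_1$, and at least one is isometric to $c_1$. So $T^1(\mathcal N)\approx c_1$.

Let $\mathcal N$ be infinite with $\kappa(\mathcal N)=2$. Each member has finite dimension or finite codimension. After transposing if necessary, we may assume that infinitely many members have finite dimension. Their closed union has finite codimension. Thus all atoms are finite-dimensional, and they form a sequence of type $\omega$ followed by at most finitely many more.

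The columns belonging to these last atoms split off a space isomorphic to a Hilbert space, which embeds complementably in a row of $T^1$. What remains is isometric to a compression of $T^1$. To see this, list in order the rows of the first atom, the columns of the first atom, the rows of the second atom, and so on. Conversely, choosing one basis vector from each of the first $\omega$ atoms exhibits $T^1$ as a compression of $T^1(\mathcal N)$. Pełczyński's method gives $T^1(\mathcal N)\approx T^1$.

Let $\mathcal N$ be infinite with $2<\kappa(\mathcal N)<\infty$. Cut it at one member of each class, including $0$ and the whole space. Each diagonal block comes from a nest with $\kappa=2$, and at least one of these nests is infinite. Each block above the diagonal is $c_1$, and there is at least one. Hence $T^1(\mathcal N)\approx T^1\oplus c_1$.

The three spaces are non-isomorphic by (B). If $\kappa(\mathcal M)=\infty$, then $\omega^2+2\preceq\mathcal M$, so Theorem 8 gives $T^1(\omega^2)\stackrel{c}{\hookrightarrow}T^1(\mathcal M)$. The last assertion now follows from (B). ∎

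## 6. APPLICATIONS AND OPEN QUESTIONS.

The first application is the exact analogue of the classification of the spaces $C[0,\alpha]$ by Bessaga and Pełczyński [BP]. The sufficiency of the condition is Proposition 7 of [A].

**COROLLARY 12.** *For countable ordinals $\omega^2\le\alpha\le\beta$, the following are equivalent:*

*(i) $T^1(\beta)\approx T^1(\alpha)$;*

*(ii) $T^1(\beta)\stackrel{c}{\hookrightarrow}T^1(\alpha)$;*

*(iii) $\beta<\alpha^\omega$.*

PROOF. The nest of $T^1(\alpha)$ has $\kappa=\infty$ and order type $\alpha+2$, and $\alpha\preceq\alpha+2\preceq\alpha$. By Theorem 8, both (i) and (ii) are equivalent to $\beta\preceq\alpha$.

If $\beta<\alpha^\omega$, then $\beta\le\alpha^n$ for some $n$, so $\beta\preceq\alpha$. Conversely, every well-ordered subset of $\alpha+\alpha^*$ has type less than $\alpha+\omega\le\alpha^2$. By induction, every well-ordered subset of $(\alpha+\alpha^*)^n$ has type at most $\alpha^{2n}$. So $\beta\preceq\alpha$ implies (iii). ∎

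Thus $T^1(\omega^2)$ and the spaces $T^1(\omega^{\omega^\gamma})$, $1\le\gamma<\omega_1$, are mutually non-isomorphic. This answers Question 2 of [A] affirmatively and Question 3 negatively. The answer to Question 1 is also negative.

**COROLLARY 13.** *Let $Z=\mathbb Z+\mathbb Z^2+\mathbb Z^3+\cdots$. The nest $\widehat Z$ on $\ell_2(Z)$ is countable, and $T^1(\widehat Z)$ does not embed complementably in $T^1(\alpha)$ for any countable ordinal $\alpha$.*

PROOF. The nest is countable by Proposition 5(a), and it has $\kappa=\infty$. We may assume that $\alpha\ge\omega^2$. By Theorem 8, it suffices to show that $\mathbb Z^{n+1}$ does not embed in $(\alpha+\alpha^*)^n$ for any $n$.

Suppose that $\mathbb Z\times A\hookrightarrow(\alpha+\alpha^*)\times B$. The first coordinate of the embedding is nondecreasing. If it takes a value in $\alpha$, it attains its minimum at some point $(z,a)$ and is constant on $\{z-1\}\times A$. Otherwise it attains its maximum at some point $(z,a)$ and is constant on $\{z+1\}\times A$. In both cases $A\hookrightarrow B$.

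Applying this $n$ times to an embedding of $\mathbb Z^{n+1}$ in $(\alpha+\alpha^*)^n$ would embed $\mathbb Z$ in a point. ∎

**COROLLARY 14.** *The spaces $T^1(\mathcal N)$ have exactly $\aleph_1$ isomorphism types, and they are well-quasi-ordered by complemented embedding.*

PROOF. Theorem 9 and (A) account for four types. The others come from countable nests with $\kappa=\infty$, so the second assertion follows from Theorem 8 and (D). Corollary 12 gives at least $\aleph_1$ types.

By Lemmas 6 and 7, as in the proof of Proposition 5(a), each infinite countable nest $\mathcal N$ satisfies $\mathcal N\preceq P\preceq\mathcal N$ for some regular $P$. It remains to count regular orders up to mutual embedding.

They are generated in $\omega_1$ stages. Suppose that only countably many classes have appeared before a given stage. By (D), a downward closed set of these classes is determined by the finitely many minimal elements of its complement. There are therefore only countably many such sets. The sum of an increasing sequence is determined, up to mutual embedding, by its direction and by the downward closed set that its terms generate. So each stage adds only countably many classes. ∎

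Two related problems are not settled here.

QUESTION 1. Does Theorem 8 hold for the spaces of compact operators in nest algebras? The proof above relies on Lemma 4, which is special to the trace norm.

QUESTION 2. For which nests $\mathcal N$ is $T^1(\mathcal N)$ primary?

## REFERENCES

[Ar] J. Arazy, *Basic sequences, embeddings, and the uniqueness of the symmetric structure in unitary matrix spaces*, J. Funct. Anal. **40** (1981), 302–340.

[A] A. Arias, *Nest algebras in $c_1$*, J. Operator Theory **29** (1993), 389–409; arXiv:math/9402209.

[BP] C. Bessaga and A. Pełczyński, *Spaces of continuous functions (IV)*, Studia Math. **19** (1960), 53–62.

[HSY] J. Huang, F. Sukochev and Z. Yu, *Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class*, arXiv:2602.09579.

[KP] S. Kwapień and A. Pełczyński, *The main triangle projection in matrix spaces and its applications*, Studia Math. **34** (1970), 43–68.

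[L1] R. Laver, *On Fraïssé's order type conjecture*, Ann. of Math. **93** (1971), 89–111.

[L2] R. Laver, *An order type decomposition theorem*, Ann. of Math. **98** (1973), 96–119.

[Pe] A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. **19** (1960), 209–228.

[P1] S. C. Power, *Nuclear operators in nest algebras*, J. Operator Theory **10** (1983), 337–352.

[P2] S. C. Power, *On the Banach space isomorphism type of AF C\*-algebras and their triangular subalgebras*, arXiv:funct-an/9406003.

[R] J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.
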